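\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{{\cal E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the instability of current-vortex sheets\\ in the vanishing dissipation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with current-vortex sheets in incompressible magnetohydrodynamics, with small viscosity and resistivity $\eps$. For $\eps=0$, such sheets are well-posed under the Syrovatskij condition \cite{SWZ}. We show that for every planar sheet in three dimensions that satisfies this condition, the laminar dissipative layer is nonlinearly unstable. Without any forcing, perturbations smaller than all powers of $\eps$ reach an $L^\infty$ size independent of $\eps$, on arbitrarily short time intervals. We also prove that the linear growth rate of a layer of thickness $d$ is of exact order $\eps^{1/2}d^{-3/2}$. This yields the plasmoid rate $\eps^{-1/4}$ and the critical thickness $\eps^{1/3}$ predicted by physicists. The proof builds on the mechanism found by G\'erard-Varet and Dormy \cite{GVD} for the Prandtl equation.
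\end{abstract}

\section{Introduction}
A basic unsolved question of magnetohydrodynamics (MHD) is the behaviour, as $\eps\to0$, of the solutions of
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
\pa_t u+u\cdot\na u-B\cdot\na B+\na p&=\eps\Delta u,\\
\pa_t B+u\cdot\na B-B\cdot\na u&=\eps\Delta B,\\
\na\cdot u=\na\cdot B&=0,
\end{aligned}
\right.
\end{equation}
{\em near a surface across which the tangential fields jump}. Such a surface is called a current-vortex sheet. It is where magnetic reconnection is expected to take place.

\medskip
Consider a planar sheet $\{y=0\}$ in $\R^3$, separating constant tangential states $(U^\pm,B^\pm)$. For $\eps=0$, the magnetic field suppresses the Kelvin-Helmholtz instability under the Syrovatskij condition
\begin{equation}\label{Syr}
\bigl(e\cdot(U^+-U^-)\bigr)^2<2(e\cdot B^+)^2+2(e\cdot B^-)^2\quad\mbox{for all tangential } e\neq0 .
\end{equation}
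The nonlinear free boundary problem is then well-posed in Sobolev spaces, by a theorem of Sun, Wang and Zhang \cite{SWZ}; see also \cite{CMST}. For $\eps>0$, the jump spreads into a laminar layer, of thickness $\sqrt\eps$ at times of order one. Two questions arise:
\begin{enumerate}
\item Do solutions that start very close to this layer stay close to it in $L^\infty$, for a time independent of $\eps$?
\item How fast can perturbations grow, in terms of the thickness of the layer?
\end{enumerate}

For layers along a wall, the magnetic field is known to help. If its tangential component does not vanish, the two-dimensional layer equations are well-posed in Sobolev spaces, and the layer expansion holds in $L^\infty$ \cite{GVP,LXY1,LXY2}. Linear ill-posedness results for these reduced equations, in other configurations, can be found in \cite{LXY3,ZW}. In a sheet satisfying \eqref{Syr}, however, some component of the field always changes sign.

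\medskip
Physicists expect such a reversal to be unstable. The tearing mode was discovered by Furth, Killeen and Rosenbluth \cite{FKR}. Its long wave version is due to Coppi {\it et al.} \cite{Cop}, and the effects of viscosity and shear are discussed in \cite{Por,CM}. Rutherford \cite{Rut} predicted that the exponential phase stops at a small amplitude, and is followed by algebraic growth. For layers of thickness $\sqrt\eps$, the {\em plasmoid instability} should have growth rate $\eps^{-1/4}$ and wavenumber $\eps^{-3/8}$ \cite{LSC,BHYR}. Pucci and Velli \cite{PV} identified $\eps^{1/3}$ as the critical thickness. These predictions come from formal asymptotics and from computations. On the rigorous side, there is an energy criterion for the linear stability of steady resistive sheets \cite{Bar}, and there are smooth solutions whose field lines reconnect through resistive decay \cite{CCL}. {\em We know of no proof of the above scalings for \eqref{MHD}, and of no answer to the first question.}

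\medskip
The first question does not reduce to a spectral one. Grenier's method \cite{Gre} reaches amplitudes of order one for layers that are unstable without dissipation \cite{GN1}. For slowly growing viscous modes, it stops at a power of the viscosity \cite{GN2}. The layers studied below are linearly stable without dissipation, and they keep this property as they diffuse, in contrast with the shear flows of \cite{LZ}. {\em Our purpose is to answer the first question in the negative, and to settle the second one for the linearized equations.}

\medskip
We first reduce the problem to two dimensions. Take a tangential unit vector $e$ orthogonal to $B^++B^-$. By \eqref{Syr},
$$e\cdot B^\pm=\pm B_*,\qquad e\cdot(U^+-U^-)=2\beta B_*,\qquad B_*\neq0,\quad|\beta|<1.$$
Let $x$ be the coordinate along $e$. For fields depending only on $(t,x,y)$, the components in the $(x,y)$ plane solve the two-dimensional system \eqref{MHD}. The other two components solve a linear parabolic system, and do not act back. After a Galilean transformation and a change of units, {\em every sheet satisfying \eqref{Syr} thus leads to the following exact solution} on $\T\times\R$:
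\begin{equation}\label{layer}
B_s=\Bigl(h_0\Bigl(\frac{y}{\sqrt{d^2+2\eps t}}\Bigr),0\Bigr),\qquad u_s=\beta B_s,\qquad h_0(y):=\sqrt{\frac2\pi}\int_0^ye^{-z^2/2}dz .
\end{equation}
It is the solution issued from the discontinuity, with the origin of time placed at the moment when its thickness is $d$. We fix $\beta\in(-1,1)$ and set $\sigma:=\sqrt{1-\beta^2}$. All constants may depend on $\beta$.

\medskip
Let $S(t)$ be the solution operator, from time $0$ to time $t$, of \eqref{MHD} linearized around \eqref{layer}. It acts on pairs of divergence-free fields in $L^2(\T\times\R)$. Let
$$\Gamma:=\eps^{1/2}d^{-3/2}.$$
The following bound is established in the appendix.

\begin{proposition}\label{prop}{\bf (Upper bound on the growth)}
There is $C>0$ such that, if $C\eps\le d\le1$,
$$\|S(t)\|\le C\eps^{-2}e^{C\Gamma t},\qquad 0\le t\le d^2/\eps .$$
\end{proposition}
Our main result is

\begin{theorem}\label{thm}{\bf (Instability of the dissipative layer)}
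There are $c,C,T_0>0$ with the following properties.
\begin{description}
\item[i)] If $C\eps\le d\le c\,\eps^{1/5}$, then
$$\|S(t)\|\ge c\,\eps^{2}e^{c\Gamma t},\qquad 0\le t\le T_0\,d^2/\eps .$$
\item[ii)] For every $T\in(0,T_0]$ there is $\eta_T>0$ such that, if $d\le c$ and $\eps/d\le\eta_T$, the nonlinear system \eqref{MHD} has a smooth solution $(u,B)$ on $\T\times\R$ with
$$\|(u-u_s,B-B_s)\vert_{t=0}\|_{H^N}\le C_N\,d^{-N}\exp\bigl(-(d/\eps)^{1/5}\bigr),\qquad\forall N\in\N,$$
and whose normal magnetic field satisfies
$$\sup_{0\le t\le Td^2/\eps}\ \sup_{x\in\T}|B_2(t,x,0)|\ \ge\ c\,T^4 .$$
The initial perturbation is compactly supported and does not depend on $T$.
\end{description}
\end{theorem}

Let $d=\eps^\alpha$, with $0<\alpha<1$. If $\alpha\le1/3$, the linear amplification is at most polynomial in $1/\eps$ on bounded time intervals. If $\alpha>1/3$, it exceeds every power of $1/\eps$ on every interval $[0,T]$. This is the threshold of \cite{PV}. For $\alpha=1/2$ we get $\Gamma=\eps^{-1/4}$, and the growing solution that we build has wavenumber of order $\eps^{-3/8}$, as in \cite{LSC}.

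For $\alpha=1/2$, part ii) shows that perturbations of size $O(\eps^\infty)$ invalidate \eqref{layer} at leading order in $L^\infty$, on any interval $[0,T]$. For $\alpha>1/2$, a fixed amplitude is reached in a time that tends to zero.

The theorem has some limitations. It does not decide whether solutions converge to the ideal sheet in $L^2$. The threshold $\alpha=1/3$ is obtained for the linearized flow only. Finally, the power $T^4$ is probably not optimal, since \cite{Rut} suggests $T^2$.

\medskip
The starting point is the idea of G\'erard-Varet and Dormy \cite{GVD}. At a non-degenerate critical point of the base profile, the non-dissipative equation has a neutral mode that is not smooth. Diffusion smooths it within a thin layer, and this moves the eigenvalue into the unstable half-plane. Here the relevant profile is the magnetic flux function, whose critical point is the zero of $B_s$. Section \ref{sec2} explains this mechanism, and leads to the following spectral condition:

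\medskip\noindent
{\em (SC) There exist $\lambda>0$ and smooth functions $\Phi,\Psi$ on $\R$ with
\begin{equation}\label{ODE}
\lambda\Psi-iz\Phi=\Psi'',\qquad(\lambda+2i\beta z)\Phi'-i\sigma^2(z\Psi'-\Psi)=\Phi''',
\end{equation}
such that $\Psi-|z|$ and $\Phi+i\lambda\sgn z$ decay rapidly at $\pm\infty$, with all their derivatives.}

\medskip\noindent
We verify it in section \ref{sec3}, for all $|\beta|<1$. Unlike \cite{GVD}, we then use the quasimode as a {\em test function}, together with an energy that has one negative direction. This gives part i) in section \ref{sec4}. In section \ref{sec5}, we let the layer of the test function widen as the solution grows. This carries the argument beyond the exponential phase, and gives part ii). The energy-Casimir functionals that we use are classical \cite{HMRW}, and so is the principle that dissipation destabilizes a saddle point of the energy \cite{Bar,BKMR}.

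\section{The instability mechanism}\label{sec2}
We divide $t,x,y$ by $d$, and keep their names. The dissipation coefficient becomes
$$\eta:=\eps/d,$$
the tangential frequencies are the multiples of $d$, and the profile is $h(t,y)=h_0(y/\sqrt{1+2\eta t})$. We always assume $\eta t\le1$. Primes denote derivatives in $y$, or in the only variable, and $\av{y}:=(1+y^2)^{1/2}$. The function
$$V:=h''/h$$
is smooth, even and negative. Both $V$ and $\eta^{-1}\pa_tV$ are bounded in the Schwartz class. By concavity, $0<h'/h\le1/y$ for $y>0$.

Set $v:=u-\beta B$, and $B=(h,0)+b$ with $b=(\pa_ya,-\pa_xa)$. System \eqref{MHD} becomes
\begin{equation}\label{NL}
\left\{
\begin{aligned}
\pa_tv+v\cdot\na v+2\beta B\cdot\na v-\sigma^2B\cdot\na B+\na p&=\eta\Delta v,\qquad \na\cdot v=0,\\
\pa_ta+hv_2+v\cdot\na a&=\eta\Delta a .
\end{aligned}
\right.
\end{equation}
We write $v=(\pa_y\phi,-\pa_x\phi)$, linearize, and take the curl of the first equation. The Fourier coefficient $w=(\phi,a)$ of frequency $k>0$ satisfies
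\begin{equation}\label{lin}
\left\{
\begin{aligned}
\pa_t\Delta_k\phi+2i\beta kM\phi+ik\sigma^2hHa&=\eta\Delta_k^2\phi,\\
\pa_ta-ikh\phi&=\eta\Delta_ka,
\end{aligned}
\right.
\end{equation}
where $\Delta_k:=\pa_y^2-k^2$, $M\phi:=(h\phi')'-k^2h\phi$ and $H:=-\Delta_k+V$. We introduce
$$\|v\|^2=\int|\phi'|^2+k^2|\phi|^2,\qquad Q_k(a):=\int|a'|^2+(k^2+V)|a|^2,\qquad E(w):=\|v\|^2+\sigma^2Q_k(a).$$
The associated Hermitian forms are denoted by the same letters. As $M$ and $H$ are symmetric, \eqref{lin} gives
\begin{equation}\label{energy}
\frac{d}{dt}E=-2\eta\|\Delta_k\phi\|^2+\sigma^2\Bigl(2\eta\,{\rm Re}\int\Delta_ka\,\overline{Ha}+\int\pa_tV|a|^2\Bigr).
\end{equation}

\subsection{The ideal case}
For $y_0>0$ and $f'\in L^2$, an integration by parts yields
\begin{equation}\label{ground}
\int_{y_0}^\infty|f'|^2+V|f|^2=\int_{y_0}^\infty h^2\bigl|(f/h)'\bigr|^2-\frac{h'}{h}(y_0)\,|f(y_0)|^2 ,
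\end{equation}
and there is a symmetric identity on the negative axis. Letting $y_0\to0$, we find
\begin{equation}\label{pos}
Q_k(a)\ge k^2\|a\|^2\quad\mbox{if } a(0)=0 .
\end{equation}
Now let $\eta=0$ and $h=h_0$. By \eqref{pos}, the operator $-\pa_y^2+V$ has at most one negative eigenvalue. It has one because $V<0$, and we call it $-k_c^2$.

Again by \eqref{pos}, the decaying solution $N$ of $HN=0$ on $\R_+$ does not vanish at $0$. We normalize it by $N(0)=1$ and extend it evenly. With the tearing index $\Delta':=2N'(0^+)$ of \cite{FKR}, we have
\begin{equation}\label{split}
Q_k(a,N)=-\Delta'a(0),\qquad Q_k(a)=Q_k\bigl(a-a(0)N\bigr)-\Delta'|a(0)|^2 .
\end{equation}
For $0<k<k_c$ the form $Q_k$ takes negative values, so that $\Delta'>0$.

When $\eta=0$, both $E$ and $a(t,0)$ are conserved. It follows from \eqref{pos} and \eqref{split} that {\em each Fourier mode of the ideal problem stays bounded for all time}. Moreover $hHN=-\Delta'h\,\delta_0=0$. Hence $(\phi,a)=(0,N)$ is a neutral mode, with a corner at $y=0$. Its long wave counterpart is $(0,|h|)$. These modes replace the truncated velocity profile of \cite{GVD}.

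\subsection{The dissipative perturbation}
For $\eta>0$ the corner has to be smoothed. Set
\begin{equation}\label{scales}
h_*:=h_0'(0),\qquad\ell:=\Bigl(\frac{\eta}{h_*k}\Bigr)^{1/3},\qquad\gamma:=\frac\eta{\ell^2}=h_*k\ell,\qquad z:=\frac y\ell .
\end{equation}
For long waves, we look formally for a solution that behaves like
$$e^{\lambda\gamma t}\bigl(-i\lambda\ell\sgn y,\ |h|/h_*\bigr)\ \mbox{ for }\ell\ll|y|\ll k^{-1},\qquad e^{\lambda\gamma t}\,\ell\,\bigl(\Phi(z),\Psi(z)\bigr)\ \mbox{ for }|y|\ll1 .$$
In the inner region we replace $h$ by $h_*y$, and drop $k^2$ and $V$. After one integration of its first equation, \eqref{lin} turns into \eqref{ODE}. The matching conditions are those of (SC). The expected growth rate is $\lambda\gamma$, of order $\eta^{1/3}k^{2/3}$. We shall justify this picture when $k$ is a small multiple of $\ell$, that is for $k$ of order $\eta^{1/4}$ and $\gamma$ of order $\eta^{1/2}$.

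\section{The spectral condition (SC)}\label{sec3}
As is customary for resistive layers \cite{Por}, we work with the Fourier variable $\xi$ dual to $z$. There are three steps.

\bigskip
{\em Step 1.} For $\lambda\ge0$ and $P:=\lambda+\xi^2$, consider the auxiliary system
\begin{equation}\label{aux}
Z'=-P\,\Omega,\qquad\Omega'=\frac2\xi\,\Omega-PZ .
\end{equation}
It has the solution $Z=\sum z_n\xi^{2n}$, $\Omega=\sum\omega_n\xi^{2n+1}$, where $z_0=1$,
$$(2n-1)\omega_n=-\lambda z_n-z_{n-1},\qquad 2nz_n=-\lambda\omega_{n-1}-\omega_{n-2},$$
and coefficients with negative index vanish. These series are entire in $(\xi,\lambda)$. On the largest interval $(0,\xi_*)$ where $Z>0$, the quotient $R:=\Omega/Z$ solves
$$R'=\frac{2R}\xi+P(R^2-1).$$
Each of the conditions $R>1$ and $R<0$ persists once it holds. Therefore the sets
$$I_+:=\{\lambda\ge0:\ R>1\mbox{ somewhere}\},\qquad I_-:=\{\lambda\ge0:\ R<0\mbox{ somewhere}\}$$
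are disjoint. They are also open in $[0,\infty)$.

For $\lambda=0$ we have $\Omega=-\xi^3+\dots$, so $0\in I_-$. As $\lambda\to\infty$, the recursion shows that
$$(Z,\Omega)(s/\lambda)\to(\cosh s-s\sinh s,\ s\cosh s)$$
locally uniformly. The first limit is positive on $[0,1]$, and smaller than the second one at $s=1$. Hence $I_+$ contains all large $\lambda$.

By connectedness, some $\lambda_0>0$ belongs to neither set. For this value $0\le R\le1$. Thus $Z=\exp(-\int_0^\xi PR)$ does not vanish, and $\xi_*=\infty$. Moreover,
$$\int_1^\xi P(1-R)\le\int_1^\xi P(1-R^2)\le2\ln\xi+1,\qquad\xi\ge1.$$
Using parity, we conclude that
\begin{equation}\label{decay}
|\Omega|\le Z\le C\av{\xi}^2e^{-|\Sigma(\xi)|}\ \mbox{ on }\R,\qquad\Sigma(\xi):=\lambda_0\xi+\xi^3/3 .
\end{equation}

\bigskip
{\em Step 2.} We now include the flow. With $Z,\Omega$ as in \eqref{decay}, set
$$\lambda:=\sigma^{4/3}\lambda_0,\qquad P:=\lambda+\xi^2,\qquad(Z_\beta,\Omega_\beta)(\xi):=\bigl(e^{-\beta\Sigma}Z,\ e^{-\beta\Sigma}\Omega\bigr)(\sigma^{-2/3}\xi).$$
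{\em Because $|\beta|<1$, these are Schwartz functions}, by \eqref{aux} and \eqref{decay}. They satisfy
$$\sigma^2Z_\beta'=-P(\Omega_\beta+\beta Z_\beta),\qquad\sigma^2\Bigl(\Omega_\beta'-\frac2\xi\Omega_\beta\Bigr)=-P(Z_\beta+\beta\Omega_\beta).$$
Hence the Schwartz functions $G:=2\sigma^2\Omega_\beta/\xi$ and $K:=2(Z_\beta+\beta\Omega_\beta)$ solve
\begin{equation}\label{GK}
\xi G'-G+PK=0,\qquad\xi PG-2\beta\xi G'+\sigma^2K'=0,
\end{equation}
with $K(0)=2$ and $G(0)=2\lambda$.

\bigskip
{\em Step 3.} With the convention $\hat f(\xi)=\int e^{-i\xi z}f\,dz$, define $U,J$ by $\hat U=-iG$ and $\hat J=K$. Then \eqref{GK} reads
$$\lambda J-i(zU'+2U)=J'',\qquad\lambda U'+2i\beta(zU)'-i\sigma^2zJ=U'''.$$
Let
$$\Phi(z):=i\lambda+\int_{-\infty}^zU,\qquad\Psi:=\lambda^{-1}(J+iz\Phi).$$
As $\int U=-2i\lambda$, these functions have the required behaviour at $\pm\infty$. The equation for $J$ says that $\Psi''=J$, which gives the first part of \eqref{ODE}. The equation for $U$ is the derivative of the second part, both sides of which vanish at infinity. {\em This proves (SC).}

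\section{Proof of linear instability}\label{sec4}
We fix two smooth, even, nonnegative functions $\rho$ and $\chi$. The first is supported in $[-1,1]$ and has integral $1$. The second is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. For $l>0$, we set
$$\av{a}_l:=l^{-1}\int a(y)\rho(y/l)\,dy.$$

\subsection{An energy with one negative direction}
The form $Q_0$ has $h$ in its kernel, which reflects the translations of the layer. We use a norm that takes this into account. For $0<L\le1$, let
$$\tilde a:=a-\frac{a(L)-a(-L)}{2h(L)}\,h,\qquad g:={\bf 1}_{|y|>L}\ h\,(a/h)',$$
$$\|a\|_L^2:=\int_{-L}^L\bigl(|\tilde a'|^2+L^{-2}|\tilde a|^2\bigr)+\|g\|^2+k^2\|a\|^2,\qquad\|w\|_L^2:=\|v\|^2+\|a\|_L^2 .$$
Note that $\tilde a(\pm L)=\frac12(a(L)+a(-L))$, and that $|\tilde a|\lesssim L^{1/2}\|a\|_L$ on $[-L,L]$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{osc}
\bigl|(a/h)(y)-(a/h)(\pm L)\bigr|\lesssim(L^{-1}+|y|)^{1/2}\|g\|,\qquad\pm y>L .
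\end{equation}
Averaging over $Y\le\pm y\le2Y$, we get
\begin{equation}\label{trace}
L^{-2}|a(\pm L)|^2\lesssim Y^{-1}\|a\|^2+(L^{-1}+Y)\|g\|^2,\qquad Y\ge1 .
\end{equation}
When $k,L\ge\eps$, the new norm compares with $\|b\|^2=\|a'\|^2+k^2\|a\|^2$ as follows:
\begin{equation}\label{equiv}
\eps\|b\|\lesssim\|a\|_L\lesssim\eps^{-1}\|b\| .
\end{equation}
For the first inequality, write $a'=g+h'\,a/h$ on $|y|>L$, and use \eqref{osc} and \eqref{trace} with $Y=1$. For the second, use $\|a\|_L^2\lesssim\|b\|^2+L^{-1}\|a\|_\infty^2$ and $k\|a\|_\infty^2\le\|b\|^2$.

\begin{lemma}\label{lem1}
There are $L_0,c_0,C_0>0$ such that the following holds for all $k>0$ and $L\le L_0$. The form $E$ is bounded for $\|\cdot\|_L$, uniformly in $k$ and $L$. If $l=L$, or if $l\le L\le k$, then
\begin{equation}\label{coer}
E(w)+C_0L^{-1}|\av{a}_l|^2\ge c_0\|w\|_L^2 .
\end{equation}
Moreover, the solutions of \eqref{lin} satisfy
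\begin{equation}\label{dE}
\frac d{dt}E\le-\sigma^2\eta\|\tilde a''\|^2+C_0\,\eta L^{-1}\|w\|_L^2 .
\end{equation}
\end{lemma}

{\em Proof.} Since $Q_0(a)=Q_0(\tilde a)$, identity \eqref{ground} gives
$$Q_k(a)=X+\int_{-L}^LV|\tilde a|^2-2\frac{h'}h(L)|\tilde a(L)|^2,\qquad X:=\int_{-L}^L|\tilde a'|^2+\|g\|^2+k^2\|a\|^2 .$$
Boundedness follows. Let $\Theta(y):=l^{-1}\int_{-y}^y\rho(s/l)\,ds$. As $\av{a}_l=\av{\tilde a}_l$, we have $\tilde a(L)-\av{a}_l=\frac12\int_{-L}^L\Theta\,\tilde a'$. Therefore
$$\frac2L\bigl|\tilde a(L)-\av{a}_l\bigr|^2\le\vartheta\int_{-L}^L|\tilde a'|^2,\qquad\vartheta:=\frac1L\int_0^L\Theta^2\le1 .$$
If $l=L$, then $\vartheta$ is a constant smaller than $1$. If $k\ge L$, then \eqref{trace} with $Y=1/L$ provides the additional bound $L^{-1}|\tilde a(L)|^2\lesssim\|g\|^2+k^2\|a\|^2$. In both cases, for some $c>0$,
$$\frac2L|\tilde a(L)|^2\le(1-c)X+CL^{-1}|\av{a}_l|^2 .$$
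Poincar\'e's inequality gives $L^{-2}\int_{-L}^L|\tilde a|^2\lesssim X+L^{-1}|\av{a}_l|^2$. In particular, the term with $V$ is negligible for small $L_0$. As $(h'/h)(L)\le1/L$, this proves \eqref{coer}.

In \eqref{energy}, the expression in parentheses is at most ${\cal B}(a,a)+C\eta k^2\|a\|^2$, where
$${\cal B}(f_1,f_2):=\eta\int\Bigl(f_1''\,\overline{(Vf_2-f_2'')}+(Vf_1-f_1'')\,\overline{f_2''}\Bigr)+\int\pa_tV\,f_1\overline{f_2}.$$
Since $\pa_th=\eta h''$ and $Vh=h''$, we have ${\cal B}(h,f)=\int\pa_t(Vh-h'')\bar f=0$. Hence
$${\cal B}(a,a)={\cal B}(\tilde a,\tilde a)\le-\eta\|\tilde a''\|^2+C\eta\int\av{y}^{-4}|\tilde a|^2 .$$
Finally, \eqref{osc} gives $|\tilde a(y)|\lesssim L^{-1/2}\av{y}\|a\|_L$, and \eqref{dE} follows. \hfill$\Box$

\subsection{The quasimode as a test function}
We use the notation \eqref{scales}, and assume $k\le\ell\le L_0$. Let
$$\kappa:=k/\ell,\qquad\theta:=\kappa^{1/2}+\kappa^{-1/2}(\ell+\eta t).$$
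The number $\theta\le1$ will measure all errors. Implicit constants do not depend on $\kappa$. By \eqref{osc}, and \eqref{trace} with $Y=1/k$,
\begin{equation}\label{point}
|a(y)|\lesssim\kappa^{-1/2}\ell^{1/2}\av{z}^2\|a\|_\ell .
\end{equation}

Set $r(t,y):=h/(h_*y)$. This function is even, has bounded derivatives, and $r=1+O(\eta t+y^2)$. Let $F$ be smooth, and such that $F^\flat:=F-c_F|z|$ decays rapidly with its derivatives for some constant $c_F$. We attach to $F$ the sum of a regular part and a layer part:
$$[F](t,y):=c_F\,\frac{|h|}{h_*}\,\chi(ky)+\ell\,r\,F^\flat(z).$$
It equals $\ell rF(z)$ for $|y|\le1/k$, so it is smooth. One checks directly that $\|[F]\|_\ell^2\lesssim\ell$. We claim that
\begin{equation}\label{key}
\int a\,H[F]\,dy=-\frac1\ell\int a\,F''(z)\,dy+O\bigl(\theta\ell^{1/2}\|a\|_\ell\bigr).
\end{equation}
Indeed, $V-\pa_y^2$ annihilates $|h|$ away from $0$, so that
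$$(V-\pa_y^2)(\ell rF)=-\frac r\ell F''-2r'(F^\flat)'+\ell(Vr-r'')F^\flat=-\frac1\ell F''+O\Bigl(\bigl(\ell^{-1}\eta t+\ell\bigr)\av{z}^{-4}\Bigr).$$
The remainder is estimated by \eqref{point}. The cut-off contributes $c_Fh_*^{-1}\int g\,|h|\,k\chi'(ky)$, and the last term is $k^2\int a[F]$. Both are $O(k^{1/2}\|a\|_\ell)$. This proves \eqref{key}.

\medskip
With $(\lambda,\Phi,\Psi)$ given by (SC), our quasimode is $w_q=(\phi_q,a_q)$, where
$$\phi_q:=\ell\,\Phi(z)+i\lambda\ell\,\bigl(1-\chi(ky)\bigr)\sgn y,\qquad a_q:=[\Psi].$$
It satisfies $\|w_q\|_\ell^2\lesssim\ell$ and $h\phi_q=h_*\ell\,[z\Phi]$. We define the time-independent linear form
$$\mu(w):=\int\bigl(\phi'\phi_q'+k^2\phi\phi_q\bigr)\,dy-\frac{\sigma^2}\ell\int a\,\Psi''(z)\,dy .$$

\begin{lemma}\label{lem2}
The solutions of \eqref{lin} satisfy
\begin{equation}\label{dmu}
\Bigl|\frac d{dt}\mu(w)-\lambda\gamma\,\mu(w)\Bigr|\lesssim\theta\gamma\ell^{1/2}\|w\|_\ell .
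\end{equation}
If $\theta$ is small enough, then $E(\overline{w_q})\le-c\ell$, and for every $w$,
\begin{equation}\label{cone}
\ell^{-1}|\mu(w)|^2\lesssim\|w\|_\ell^2,\qquad c\|w\|_\ell^2\le E(w)+C\ell^{-1}|\mu(w)|^2 .
\end{equation}
\end{lemma}

{\em Proof.} We write $\simeq$ for equality up to $O(\theta\gamma\ell^{1/2}\|w\|_\ell)$. All integrals are in $y$, and the profiles are evaluated at $z$. The functions $\phi_q'-\Phi'(z)$ and $k\phi_q$ are $O(\ell k^{1/2})$ in $L^2$, and $kh=\gamma zr$. By \eqref{lin}, the derivative of $\mu$ is the sum of five terms:
\begin{align*}
-2i\beta k\int h(\phi'\phi_q'+k^2\phi\phi_q)&\simeq-2i\beta\gamma\int\phi'\,z\Phi',\\
ik\sigma^2\int a\,H(h\phi_q)&\simeq-\frac{i\sigma^2\gamma}\ell\int a\,(z\Phi)'',\\
\eta\int\bigl(\phi'(\Delta_k\phi_q)'+k^2\phi\,\Delta_k\phi_q\bigr)&\simeq\gamma\int\phi'\,\Phi''',\\
-\frac{ik\sigma^2}\ell\int h\phi\,\Psi''&\simeq i\sigma^2\gamma\int\phi'\,(z\Psi'-\Psi),\\
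-\frac{\sigma^2\eta}\ell\int\Delta_ka\,\Psi''&\simeq-\frac{\sigma^2\gamma}\ell\int a\,\Psi^{(4)} .
\end{align*}
The first and third lines follow from the Cauchy-Schwarz inequality. The second is \eqref{key}, and the fifth uses \eqref{point}. In the fourth, we first replace $r(t,y)$ by $r(t,0)$. This costs $O(\gamma\ell^2\|\phi\|_\infty)$, which is admissible since $\|\phi\|_\infty\le k^{-1/2}\|v\|$. We then integrate by parts, using $z\Psi''=(z\Psi'-\Psi)'$, and finally replace $r(t,0)$ by $1$. By \eqref{ODE}, the right-hand sides add up to
$$\lambda\gamma\Bigl(\int\phi'\Phi'-\frac{\sigma^2}\ell\int a\Psi''\Bigr)\simeq\lambda\gamma\,\mu(w).$$
This is \eqref{dmu}.

Next, \eqref{key} with $F=\Psi$ gives
\begin{equation}\label{dual}
\mu(w)=E(w,\overline{w_q})+O(\theta\ell^{1/2}\|w\|_\ell).
\end{equation}
This implies the first part of \eqref{cone}, and also
$$\ell^{-1}E(\overline{w_q})=E_*+O(\theta),\qquad E_*:={\rm Re}\int\bigl(|\Phi'|^2-\sigma^2\overline\Psi\Psi''\bigr)\,dz .$$
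Multiply the second equation of \eqref{ODE} by $\overline{\Phi'}$, and the conjugate of the first by $-\sigma^2\Psi''$. We integrate, add, and take the real part. The coupling terms cancel, and
$$\lambda E_*=-\int\bigl(|\Phi''|^2+\sigma^2|\Psi''|^2\bigr)\,dz<0 .$$
Thus $E(\overline{w_q})\le-c\ell$ for small $\theta$. By \eqref{coer}, $\av{a_q}_\ell\neq0$. Any $w$ can then be written $w_1+s\,\overline{w_q}$, with $w_1=(\phi_1,a_1)$ and $\av{a_1}_\ell=0$. Using \eqref{coer} again,
\begin{align*}
E(w)&=E(w_1)-|s|^2E(\overline{w_q})+2\,{\rm Re}\bigl(\bar s\,E(w,\overline{w_q})\bigr)\\
&\ge c\bigl(\|w_1\|_\ell^2+\ell|s|^2\bigr)-C\ell^{-1}|E(w,\overline{w_q})|^2 .
\end{align*}
Together with \eqref{dual}, this completes the proof of \eqref{cone}. \hfill$\Box$

\bigskip
We can now prove part i) of Theorem \ref{thm}. Fix a small $\kappa_0>0$. We have $\kappa=(h_*k^4/\eta)^{1/3}$, and the assumption $d\le c\,\eps^{1/5}$ makes $d/\eta^{1/4}$ small. So we can pick $k\in d\,\N$ with $\kappa\in[\kappa_0,3\kappa_0]$. Then $k$ and $\ell$ are of order $\eta^{1/4}$, and $\gamma$ is of order $\eta^{1/2}$. Choosing first $\kappa_0$, then $T_0$ and $\eta$ small, we make $\theta$ as small as needed for $\eta t\le T_0$.

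Let $w$ solve \eqref{lin} with initial data $\overline{w_q}\vert_{t=0}$. Initially $E<0$, and $|\mu|\gtrsim\ell$ by \eqref{cone}. As long as $E\le\ell^{-1}|\mu|^2$, we have $\|w\|^2_\ell\lesssim\ell^{-1}|\mu|^2$. Then \eqref{dmu} and \eqref{dE} yield
$$\frac d{dt}|\mu|^2\ge\lambda\gamma|\mu|^2,\qquad\frac d{dt}E\le C\gamma|\mu|^2 .$$
For small $\ell$, the quantity $\ell^{-1}|\mu|^2-E$ therefore increases, and the inequality $E\le\ell^{-1}|\mu|^2$ never fails. We deduce
$$\|w(t)\|_\ell\gtrsim e^{\lambda\gamma t/2}\|w(0)\|_\ell,\qquad\eta t\le T_0 .$$
It remains to apply \eqref{equiv} and to return to the original time, noting that $\eta^{1/2}/d=\Gamma$.

\section{Proof of nonlinear instability}\label{sec5}
We now take $k\in d\,\N\cap[\frac35k_c,\frac45k_c]$, and consider solutions of \eqref{NL} with period $2\pi/k$. Among the nonzero frequencies, only $\pm k$ can then carry negative energy. The objects $k_c$, $N$ and $\Delta'>0$ refer to the profile at $t=0$, and $V_0:=V\vert_{t=0}$. All constants are uniform in $k$.

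Integrals in $x$ are averages over a period, and $a_{nk}(t,y)$ denotes the Fourier coefficient of frequency $nk$. For smooth compactly supported data, $(v,a)$ is global and stays in all Sobolev spaces, by the standard two-dimensional energy estimates \cite{ST}. We assume that $a$ is even and $v$ is odd under $(x,y)\mapsto(-x,-y)$. The flow preserves this symmetry, so the mean $a_0$ is even in $y$. We set
$$\|w\|^2:=\|v\|_{L^2}^2+\|\na a\|_{L^2}^2+|a_0(t,0)|^2,\qquad D:=\|\Delta a\|_{L^2}^2,\qquad\psi(t):=a_k(t,0).$$
Clearly $|\psi|\lesssim\|w\|$. As $B_2=-\pa_xa$, we need a lower bound on $|\psi|$.

\subsection{The nonlinear energy}
We must follow the solution during a time of order $1/\eta$. Every error in the energy balance, including the cubic ones, must therefore carry a factor $\eta$. This is achieved with Casimir functionals.

Let $A_0:=yh_0+h_0'$ and $\varrho:=\sqrt{1+2\eta t}$. The flux function of the layer is $A_s:=\varrho A_0(y/\varrho)$. It satisfies $A_s'=h$, $\pa_tA_s=\eta h'$ and $A_s\ge|y|$. The total flux $A:=A_s+a$ solves
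$$\pa_tA+v\cdot\na A=\eta\Delta A.$$
Both $A_0$ and $h_0'$ are smooth functions of $y^2$, and {\em the critical point of $A_0$ is non-degenerate}. So there is a Schwartz function $F_0$ with $F_0'(A_0)=h_0'$. We set $F(t,A):=F_0(A/\varrho)$. With primes on $F$ denoting derivatives in $A$, we have $F'(A_s)=h'$ and $F''(A_s)=V$. For a large constant $\Lambda$, define
$${\cal C}:=\int\bigl(F'(A)-F'(A_s)\bigr),$$
$$\cE:=\|v\|_{L^2}^2+\sigma^2\|\na a\|_{L^2}^2+2\sigma^2\int\bigl(F(A)-F(A_s)-F'(A_s)a\bigr)+\Lambda\,{\cal C}^2 .$$

\begin{lemma}\label{lem3}
One can choose $\Lambda,s_*,T_0>0$ so that, whenever $\|w\|\le s_*$ and $\eta t\le T_0$,
\begin{equation}\label{NLcoer}
\cE\ge c\|w\|^2-C|\psi|^2,
\end{equation}
\begin{equation}\label{NLdiss}
\frac d{dt}\cE\le-\sigma^2\eta D+C\eta\|w\|^2 .
\end{equation}
\end{lemma}

{\em Proof.} Between $A_s$ and $A$, the $A$-derivatives of $F$ and of $\eta^{-1}\pa_tF$ are $O(\av{a}^{n}\av{y}^{-n})$ for all $n\ge0$. We have $|a_0|\lesssim\av{y}^{1/2}\|w\|$, and $\|a-a_0\|_{L^p}\lesssim\|w\|$ for $2\le p<\infty$. For $\|w\|\le1$, it follows that
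\begin{equation}\label{taylor}
\int|a|^j\av{a}^{10}\av{y}^{-10}\lesssim\|w\|^j,\qquad0\le j\le3 .
\end{equation}
Taylor's formula then gives
\begin{equation}\label{expand}
\cE=\|v\|_{L^2}^2+\sigma^2\sum_nQ_{|n|k}(a_{nk})+\Lambda\Bigl(\int V_0a_0\Bigr)^2+O\bigl((\eta t+\|w\|)\|w\|^2\bigr),
\end{equation}
where the forms $Q$ are taken at $t=0$. The terms $|n|\ge2$ are coercive, because $2k\ge\frac65k_c$. The terms $n=\pm1$ are coercive up to $C|\psi|^2$, by \eqref{pos} and \eqref{split}.

For $n=0$, let $\nu$ be the infimum of $\int|f'|^2$ over real even functions with $\int V_0f=0$ and $\int|V_0|f^2=1$. It is attained, since $V_0$ decays rapidly. A minimizer solves $-f''=\nu|V_0|f$: the multiplier of the linear constraint vanishes, as one sees by testing with constants. This minimizer has a zero $y_0>0$. Testing with $f{\bf 1}_{|y|>y_0}$ and using \eqref{ground}, we get
$$(\nu-1)\int_{y_0}^\infty|V_0|f^2=\int_{y_0}^\infty h_0^2\,|(f/h_0)'|^2>0 .$$
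Thus $\nu>1$, and $Q_0(a_0)\ge c\int|a_0'|^2-C(\int V_0a_0)^2$. Also $|a_0(t,0)|^2\lesssim\int|a_0'|^2+(\int V_0a_0)^2$. This proves \eqref{NLcoer}, for $\Lambda$ large and $s_*,T_0$ small.

We turn to \eqref{NLdiss}. The energy estimate for \eqref{NL} is
$$\frac12\frac d{dt}\bigl(\|v\|_{L^2}^2+\sigma^2\|\na a\|_{L^2}^2\bigr)=-\sigma^2\int h'\,v\cdot\na a-\eta\|\na v\|_{L^2}^2-\sigma^2\eta D .$$
We have $\pa_ta=-v\cdot\na A+\eta\Delta a$, and $\int F'(A)\,v\cdot\na A=\int hh'v_2=0$. With \eqref{taylor}, this leads to
$$\frac d{dt}\int\bigl(F(A)-F(A_s)-F'(A_s)a\bigr)=\int h'\,v\cdot\na a+O\bigl(\eta\|w\|(\|w\|+\sqrt D)\bigr).$$
Likewise, transport does not contribute to the derivative of ${\cal C}$, so that
$${\cal C}=O(\|w\|),\qquad\frac d{dt}{\cal C}=O\bigl(\eta(\|w\|+\sqrt D)\bigr).$$
The two terms without $\eta$ cancel in $d\cE/dt$, and Young's inequality concludes the proof. \hfill$\Box$

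\subsection{A layer that widens with the solution}
To exploit \eqref{NLdiss}, we must show that $D$ is much larger than $\|w\|^2$ on average. This is forced by the corner of the neutral mode $N$.

\begin{lemma}\label{lem4}
There are $s_0,\eta_0>0$ and $C_1\ge1$, with $C_1s_0\le s_*$, such that the following holds for $T_0$ small and $\eta\le\eta_0$. Assume that $\cE(t_0)<0$ and $s:=\|w(t_0)\|\le s_0$. Let
$$l:=\max(s,\eta)^{1/4},\qquad t_1:=t_0+l^{-7/4},$$
and assume $\eta t_1\le T_0$. Then $\|w\|\le C_1s$ on $I:=[t_0,t_1]$, and
\begin{equation}\label{gain}
\cE(t_1)\le\cE(t_0)-c\,\eta\,|I|\,s^2/l .
\end{equation}
\end{lemma}

{\em Proof. Step 1: $\psi$ is almost constant on $I$.} Suppose that $\|w\|\le C_1s$ on $[t_0,t]\subset I$. Let $l':=l^{4/3}$. We have $|\psi-\av{a_k}_{l'}|\lesssim l^{2/3}\|w\|$. As $h$ is odd,
$$|\av{h\phi_k}_{l'}|=\bigl|\av{h(\phi_k-\phi_k(0))}_{l'}\bigr|\lesssim(l')^{3/2}\|w\|.$$
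In the equation for $a_k$, we integrate the diffusion term by parts once, and bound $v\cdot\na a$ in $L^1$. Since $\eta,s\le l^4$, this gives
$$\Bigl|\frac d{dt}\av{a_k}_{l'}\Bigr|\lesssim\bigl(l^2+\eta l^{-2}+l^{-4/3}\|w\|\bigr)\|w\|\lesssim C_1^2\,l^2s .$$
Hence
\begin{equation}\label{const}
|\psi(t)-\psi(t_0)|\lesssim C_1^2\,l^{1/4}s .
\end{equation}
By \eqref{NLdiss}, $\cE(t)\le CC_1^2l^2s^2$. Then \eqref{NLcoer} yields $\|w(t)\|^2\le C(1+C_1^4l^{1/2})s^2$, with $C$ independent of $C_1$. We fix $C_1$ large, then $s_0$ and $\eta_0$ small, so that this is less than $C_1^2s^2/4$. By continuity, the bound $\|w\|\le C_1s$ and \eqref{const} hold on all of $I$. Moreover $|\psi(t_0)|\gtrsim s$, by \eqref{NLcoer} and $\cE(t_0)<0$. We conclude that
\begin{equation}\label{mean}
\Bigl|\int_I\psi\,dt\Bigr|\ge c\,s\,|I| .
\end{equation}

{\em Step 2: the test function.} We cut off the neutral mode at distance $l$ from its corner, and set
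$$\zeta:=\bigl(1-\chi(y/l)\bigr)\frac Nh,\qquad\zeta_1:=\frac{M\zeta}h,\qquad m(t):=\int\bigl(\zeta\,\Delta_k\phi_k+2\beta\,\zeta_1a_k\bigr)\,dy .$$
The functions $\zeta,\zeta_1$ are odd, vanish for $|y|\le l$, and decay exponentially with their derivatives. For $|y|\le1$,
$$|\pa_y^j\zeta|\lesssim|y|^{-1-j},\qquad|\pa_y^j\zeta_1|\lesssim|y|^{-3-j}.$$
Their time derivatives obey the same bounds, multiplied by $\eta$. We integrate by parts in the first term of $m$, and replace $a_k$ by $a_k-\psi$ in the second. This gives
\begin{equation}\label{mbound}
|m|\lesssim l^{-3/2}\|w\| .
\end{equation}

The pair $(\phi_k,a_k)$ solves \eqref{lin} with source terms. These are the Fourier coefficients of
$${\rm curl}\,\bigl(\sigma^2b\cdot\na b-2\beta\,b\cdot\na v-v\cdot\na v\bigr)\quad\mbox{and}\quad-v\cdot\na a .$$
The first one is a sum of second derivatives of products of components of $v$ and $b$. The sources therefore contribute to $dm/dt$ at most
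$$C\bigl(\|\zeta\|_{W^{2,\infty}}+\|\zeta_1\|_{L^\infty}\bigr)\|w\|^2\lesssim l^{-3}s^2\le l\,s .$$
The diffusion terms and the time derivatives of $\zeta,\zeta_1$ contribute $O(\eta l^{-7/2}s)=O(l^{1/2}s)$, because $\|\zeta\|_{H^3}+\|\zeta_1\|_{H^1}\lesssim l^{-7/2}$. The two terms $\mp2i\beta k\int\phi_kM\zeta$ cancel, by the choice of $\zeta_1$. What remains is
$$-ik\sigma^2\int Ha_k\,\bigl(1-\chi(y/l)\bigr)N\,dy .$$
By \eqref{split}, $\int Ha_k\,N=-\Delta'\psi+O(\eta t\,s)$. The part with $\chi$ is $O(l^{1/2}\|Ha_k\|_{L^2})$, and $\|Ha_k\|_{L^2}\lesssim\sqrt D+s$. Altogether,
\begin{equation}\label{dm}
\frac{dm}{dt}=ik\sigma^2\Delta'\,\psi+O\bigl(l^{1/2}\sqrt D+(l^{1/2}+T_0)\,s\bigr).
\end{equation}

{\em Step 3: the dissipation.} We integrate \eqref{dm} over $I$. By \eqref{mbound}, the boundary terms are $O(l^{1/4}s|I|)$. With \eqref{mean}, we obtain
$$c\,s|I|\le C(l^{1/4}+T_0)\,s|I|+Cl^{1/2}\int_I\sqrt D\,dt .$$
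For $T_0$, $s_0$ and $\eta_0$ small, the first term on the right is absorbed. The Cauchy-Schwarz inequality then gives $\int_ID\,dt\gtrsim|I|s^2/l$. We insert this into \eqref{NLdiss}. As $l$ is small, \eqref{gain} follows. \hfill$\Box$

\bigskip
We finally prove part ii) of Theorem \ref{thm}. Fix a real even function $f_0\in C_c^\infty(\R)$ with $Q_{4k_c/5}(f_0)<0$, and take
$$v\vert_{t=0}=0,\qquad a\vert_{t=0}=\exp(-\eta^{-1/5})\,f_0(y)\cos kx .$$
In the original variables, these data obey the bounds of the theorem. By \eqref{expand}, we have $-\cE(0)\ge c\exp(-2\eta^{-1/5})$ for small $\eta$.

Starting from $t_0=0$, we apply Lemma \ref{lem4} repeatedly. This defines times $t_n$, and we write
$$\tau_n:=\eta t_n,\qquad s_n:=\|w(t_n)\|,\qquad e_n:=-\cE(t_n)>0 .$$
The steps satisfy $\eta\le\tau_{n+1}-\tau_n\le\eta^{9/16}$. We stop at the first index $n_*$ such that $s_{n_*}>s_0$ or $\tau_{n_*}\ge T/2$. For small $\eta$ we have $\tau_{n_*}\le T$. Also $s_{n_*}\le C_1s_0\le s_*$. Thus \eqref{NLcoer} applies, and gives
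\begin{equation}\label{final}
\sqrt{e_n}+s_n\lesssim|\psi(t_n)|\lesssim s_n,\qquad n\le n_* .
\end{equation}
If $s_{n_*}>s_0$, then $|\psi(t_{n_*})|\gtrsim s_0$, which is enough.

Otherwise, $\tau_{n_*}\ge T/2$. Let $\omega(e):=\min(e^{7/8},\eta^{-1/4}e)$. The quantity $s^2/l$ in \eqref{gain} equals $\omega(s^2)$. By \eqref{final}, for some $c\in(0,1)$,
$$e_{n+1}\ge e_n+c\,(\tau_{n+1}-\tau_n)\,\omega(e_n).$$
The last term is at most $\eta^{5/16}e_n\le e_n$, and $\omega(2e)\le2\omega(e)$. Hence $\int_{e_n}^{e_{n+1}}de/\omega(e)\ge\frac c2(\tau_{n+1}-\tau_n)$. Summing over $n$, we find
$$\frac{cT}4\le\int_{e_0}^{e_{n_*}}\frac{de}{\omega(e)}\le8\,e_{n_*}^{1/8}+\eta^{1/4}\ln\frac{e_{n_*}}{e_0}\le8\,e_{n_*}^{1/8}+C\eta^{1/20}.$$
For $\eta\le\eta_T$ this forces $e_{n_*}\gtrsim T^8$, and so $|\psi(t_{n_*})|\gtrsim T^4$. Since $\sup_x|B_2(t,x,0)|\ge k|\psi(t)|$, the theorem is proved.

\section*{Appendix: Upper bound on the growth}
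We prove Proposition \ref{prop}, in the rescaled variables of section \ref{sec2}. The zero mode solves the heat equation, and negative frequencies are treated by conjugation. Let then $k\ge d$. We set $\delta:=\eta^{1/4}$, which we may assume smaller than $L_0$, and
$$L:=\max\bigl(\delta,\min(k,L_0)\bigr),\qquad l:=\delta^2/L .$$
Either $l=L$ or $l\le L\le k$. By Lemma \ref{lem1}, the functional
$${\cal G}:=E+C_0L^{-1}|\av{a}_l|^2$$
is comparable to $\|w\|_L^2$. As $h$ and $h''$ are odd, the second equation of \eqref{lin} gives
$$\frac d{dt}\av{a}_l=-\eta k^2\av{a}_l+O\bigl(kl^{3/2}\|v\|+\eta\,l^{-1/2}\|\tilde a''\|\bigr).$$
We combine this with \eqref{dE}. The term with $\tilde a''$ is absorbed by the dissipation, at the cost of $C\eta(lL)^{-1}{\cal G}=C\delta^2{\cal G}$. Since $\eta/L\le\delta^3$, we are left with
$$\frac d{dt}{\cal G}\le C\delta^2{\cal G}+CL^{-1}k\,l^{3/2}\|v\|\,|\av{a}_l|-2C_0L^{-1}\eta k^2|\av{a}_l|^2 .$$
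If $k\le L$, the middle term is at most $Ck\delta^3L^{-2}{\cal G}\le C\delta^2{\cal G}$. If $k>L$, then $L=L_0$, and the last two terms add up to at most $C\eta^{-1}l^3\|v\|^2\le C\delta^2{\cal G}$. In all cases
$$\frac d{dt}{\cal G}\le C\eta^{1/2}{\cal G},$$
uniformly in $k$. The proposition follows from Gronwall's inequality, \eqref{equiv} and Parseval's identity.

\end{document}
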